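\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\mathscr X}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\Map}{\mathrm{Map}}

\title{Open-Closed Iterated Integrals and the Gysin Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a simply connected manifold $N$ of finite type, Chen's iterated integrals identify the Hochschild homology of the de~Rham algebra of $N$ with the cohomology of the free loop space. Wang and Yuan extended this to the space of disks in a manifold $M$ with a lift of the boundary loop along a smooth map $N\to M$. Their open-closed iterated integral map is a quasi-isomorphism if $M$ is contractible or is a 2-connected rational odd sphere. We give a short proof of their theorem. The map factors into integrals over a single disk and Chen's integral. This reduces the statement to Chen's theorem and a Gysin sequence, which we prove by a Mayer--Vietoris argument. The proof needs neither the Getzler--Jones model of double loop spaces nor a Serre spectral sequence for differentiable spaces.
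\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cohomology of the free loop space $LN=\Map(S^1,N)$ of a manifold $N$ can often be computed from forms on $N$ alone. The tool is Chen's iterated integral \cite{Chen77}, in which one places forms at ordered points of a loop and integrates over the positions of those points. It gives a cochain map
\[
I\colon C(\Omega(N))\longrightarrow\Omega(LN)
\]
from the normalized Hochschild complex of the de~Rham algebra. Chen's theorem says that $I$ is a quasi-isomorphism for simply connected $N$ of finite type \cite{Chen78,GJP}. Getzler and Jones \cite{GJ} found an analogue for double loop spaces, where the points move in a disk and the cohomology of configuration spaces records their collisions. Ginot, Tradler and Zeinalian \cite{GTZ} treated more general mapping spaces by higher Hochschild complexes.

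Wang and Yuan \cite{WY} use boundary points and interior points together. To a smooth map $f\colon N\to M$ they attach the \emph{relative disk mapping space}
\[
\X=\bigl\{(\Phi,\gamma)\in C^\infty(\D,M)\times C^\infty(S^1,N)\ :\ \Phi(e^{2\pi it})=f(\gamma(t))\text{ for all }t\bigr\},
\]
where $\D$ is the closed unit disk and $S^1=\R/\mathbb Z$. From an open-closed homotopy algebra in the sense of \cite{KS} they build a complex $C(\Omega(M);\Omega(N))$ and a map $J$ from it to $\Omega(\X)$. Their main theorem is Theorem~\ref{intro_qi} below. They prove it for $N$ a point by comparison with the Getzler--Jones model, using a result of Lehrer and Solomon \cite{LS} on representations of symmetric groups. They then construct a de~Rham--Serre spectral sequence for differentiable spaces and match it with a spectral sequence on the Hochschild side. Yu \cite{Yu} has since developed the algebra of open-closed Hochschild complexes further, but we know of no other proof of the theorem.

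\medskip
\textbf{Question:} \emph{Can the theorem of Wang and Yuan be deduced directly from Chen's?}
\medskip

Three observations show that it can. Let $R\colon\X\to LN$ be the map $(\Phi,\gamma)\mapsto\gamma$.
\begin{itemize}
\item[(i)] The interior points move independently of one another and of the boundary points. Hence $J$ is a product of integrals over a single disk and Chen's integral.
\item[(ii)] If $M$ is a rational odd sphere, only one such disk integral $u$ matters, and its degree is odd. The source of $J$ therefore shrinks to two copies of $C(\Omega(N))$.
\item[(iii)] The classes of $1$ and $u$ form a basis for the cohomology of each fiber of $R$. The target of $J$ therefore shrinks to two copies of $\Omega(LN)$, as in the Gysin sequence.
\end{itemize}

To state (i) precisely, put $\tau(\omega)=(-1)^{\deg\omega+1}\int_\D\ev^*\omega$ for $\omega\in\Omega(M)$, where $\ev\colon\D\times\X\to M$ is evaluation.

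\begin{thm}[Theorem \ref{product}]\label{intro_product}
For every smooth map $f\colon N\to M$, one has
\[
J(\omega_1\cdots\omega_\ell\otimes c)=\tau(\omega_1)\wedge\cdots\wedge\tau(\omega_\ell)\wedge R^*I(c),
\]
and $J$ is a cochain map.
\end{thm}

After the reductions (ii) and (iii), $J$ becomes two copies of $I$. This yields the main theorem of \cite{WY}.

\begin{thm}[Theorem \ref{qi}]\label{intro_qi}
Let $f\colon N\to M$ be smooth, with $N$ simply connected and of finite type. If $M$ is contractible, or is 2-connected and rationally equivalent to a sphere of odd dimension, then
\[
J\colon C(\Omega(M);\Omega(N))\to\Omega(\X)
\]
is a quasi-isomorphism.
\end{thm}

\begin{rem}
We record what the proof depends on and where its ideas come from.
\begin{enumerate}
\item \textbf{Quoted results.} We use Chen's theorem, as \cite{WY} does. We also use the nerve theorem, Serre's results on rational homotopy groups, and the Milnor--Moore theorem. Each is stated where it is needed. No result of \cite{WY} is assumed.
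\item \textbf{Earlier ideas.} The map $R$, the plan of treating its fiber first, and the filtration by the number of interior points come from \cite[\S6]{WY}. A splitting of $J$ into a disk part and a loop part also appears there, as a way to compare filtrations. Proposition~\ref{gysin} is a de~Rham version of the standard model of a rational spherical fibration; see \cite[\S15]{FHT}. Our \v Cech argument is Weil's \cite{Weil,BT}, and Mayer--Vietoris sequences for diffeological spaces appear in \cite{Har}. The comparison of smooth and continuous maps follows the idea of \cite{Pal66}, and the local trivialization adapts the device of \cite{Pal60,Lima}.
\item \textbf{The hypothesis on $N$.} It enters only through Chen's theorem. For $M$ as above, the proof shows that $J$ is a quasi-isomorphism whenever $I$ is.
\end{enumerate}
\end{rem}

Section~\ref{s_complex} recalls the open-closed complex and carries out (ii). Section~\ref{s_diff} collects the facts about forms on mapping spaces that we need. Section~\ref{s_J} proves Theorem~\ref{intro_product}. Section~\ref{s_qi} carries out (iii) and proves Theorem~\ref{intro_qi}.

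\section{The open-closed Hochschild complex}\label{s_complex}

\subsection{Definition of the complex}
Manifolds $M,N$ are second countable and have no boundary, and forms have real coefficients. A bar over an algebra of forms denotes its quotient by the constants. We keep the signs of \cite{WY}, which use the shifted degrees
\[
|\omega|=\deg\omega-2\quad(\omega\in\Omega(M)),\qquad |\eta|=\deg\eta-1\quad(\eta\in\Omega(N)).
\]
Write $\eta_{[i,j]}=\eta_i\otimes\cdots\otimes\eta_j$ and $|\eta_{[i,j]}|=|\eta_i|+\cdots+|\eta_j|$. The Hochschild complex is
\[
C(\Omega(N))=\bigoplus_{k\ge0}\Omega(N)\otimes\overline{\Omega(N)}^{\otimes k},
\]
with $\eta_{[0,k]}$ in degree $|\eta_{[0,k]}|+1$ and with differential
\begin{equation}\label{bN}
\begin{aligned}
b_N\eta_{[0,k]}={}&\sum_{j=0}^k(-1)^{|\eta_{[0,j-1]}|}\,\eta_{[0,j-1]}\otimes d\eta_j\otimes\eta_{[j+1,k]}\\
&-\sum_{j=0}^{k-1}(-1)^{|\eta_{[0,j]}|}\,\eta_{[0,j-1]}\otimes(\eta_j\wedge\eta_{j+1})\otimes\eta_{[j+2,k]}\\
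&-(-1)^{|\eta_k|(|\eta_{[0,k-1]}|+1)}\,(\eta_k\wedge\eta_0)\otimes\eta_{[1,k-1]}.
\end{aligned}
\end{equation}
The last term is absent for $k=0$. Each $\omega\in\Omega(M)$ acts on this complex by insertion:
\[
s_\omega\eta_{[0,k]}=\sum_{i=0}^k(-1)^{(|\omega|+1)|\eta_{[0,i]}|}\,\eta_{[0,i]}\otimes f^*\omega\otimes\eta_{[i+1,k]}.
\]

Let $V$ be $\overline{\Omega(M)}$ with the grading $|\cdot|$, and let $S(V)=\bigoplus_{\ell\geq0} S^\ell(V)$ be its graded symmetric algebra. Write $\omega_{[\ell]}=\omega_1\cdots\omega_\ell$ for a monomial, and let $d_V$ be the derivation of $S(V)$ extending $\omega\mapsto-d\omega$. The \emph{open-closed Hochschild complex} is
\[
C(\Omega(M);\Omega(N))=S(V)\otimes C(\Omega(N)),
\]
with differential
\begin{equation}\label{b}
\begin{aligned}
b(\omega_{[\ell]}\otimes c)={}&d_V\omega_{[\ell]}\otimes c+(-1)^{|\omega_{[\ell]}|}\,\omega_{[\ell]}\otimes b_Nc\\
&+\sum_{r=1}^\ell(-1)^{|\omega_{[\ell]\setminus\{r\}}|+|\omega_r||\omega_{[r+1,\ell]}|}\,\omega_{[\ell]\setminus\{r\}}\otimes s_{\omega_r}c.
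\end{aligned}
\end{equation}
In \cite[\S2.3]{WY} these three terms are called $b_0$, \ $b_{1,1}+b_{1,2}+b_{2,1}+b_{2,2}$, and $b_{1,0}$.

\begin{rem}
The shuffle product makes $C(\Omega(N))$ a commutative differential graded algebra \cite{GJP}, in which $s_\omega$ is multiplication by $s_\omega1$. Thus $b$ is the derivation that extends $b_N$ and sends $\omega$ to $-d\omega+s_\omega1$. The identity $b^2=0$ amounts to $b_Ns_\omega1=s_{d\omega}1$, which follows from \eqref{bN}.
\end{rem}

\subsection{A smaller complex}
Only the cohomology of $V$ matters.

\begin{lem}\label{small}
Let $W\subset V$ be a graded subspace of cocycles that maps isomorphically onto $H(V)$. Then $S(W)\otimes C(\Omega(N))$ is a subcomplex of $C(\Omega(M);\Omega(N))$, and its inclusion is a quasi-isomorphism.
\end{lem}

\begin{proof}
It is a subcomplex because $d_V$ vanishes on $S(W)$ and the last sum in \eqref{b} only deletes factors $\omega_r$. Filter both complexes by the subcomplexes $\ell\le p$. On the $p$-th quotient that sum disappears, and the inclusion becomes the map of tensor products
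\[
S^p(W)\otimes C(\Omega(N))\to S^p(V)\otimes C(\Omega(N)).
\]
Over $\R$, the $p$-th symmetric power is a natural direct summand of the $p$-th tensor power. So this map is a quasi-isomorphism by the K\"unneth formula. The five lemma and induction give a quasi-isomorphism at each stage of the filtration, and cohomology commutes with the increasing union.
\end{proof}

\section{Forms on mapping spaces}\label{s_diff}

\subsection{Preliminaries}
We work with Chen's differentiable spaces \cite{Chen77}. Such a space $Y$ comes with a class of maps $P\to Y$ from finite-dimensional convex sets, called plots. A form on $Y$ consists of a form on the domain of each plot, compatible with smooth reparametrization. A map is differentiable if it takes plots to plots. Subsets and products have the evident plots. A map from $P$ to a space of smooth maps $K\to M$ is a plot if the associated map $P\times K\to M$ is smooth. This defines $\Omega(LN)$ and $\Omega(\X)$.

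Let $Q$ be a compact oriented manifold with corners, of dimension $\mu$. Integration along the fiber, $\int_Q\colon\Omega^\bullet(Q\times Y)\to\Omega^{\bullet-\mu}(Y)$, is defined plot by plot, with the volume element of $Q$ written on the left. The ordinary theorems of Stokes and Fubini, applied on each plot, give
\begin{align}
(-1)^\mu\,d\int_Q\alpha&=\int_Qd\alpha-\int_{\partial Q}\alpha,\label{stokes}\\
\int_{Q\times Q'}\alpha\wedge\beta&=(-1)^{(\deg\alpha-\mu)\dim Q'}\int_Q\alpha\wedge\int_{Q'}\beta\label{fubini}
\end{align}
for $\alpha\in\Omega(Q\times Y)$ and $\beta\in\Omega(Q'\times Y)$. The case $Q=[0,1]$ of \eqref{stokes} shows that differentiably homotopic maps agree on de~Rham cohomology.

\subsection{Chen's map}
Let $\Delta^k=\{0\le t_1\le\cdots\le t_k\le1\}$, and let $\Ev_k\colon\Delta^k\times LN\to N^{k+1}$ evaluate a loop at $0,t_1,\dots,t_k$. Chen's map is
\[
I(\eta_{[0,k]})=(-1)^{\sum_{a=0}^k(k-a)|\eta_a|}\int_{\Delta^k}\Ev_k^*(\eta_0\times\cdots\times\eta_k).
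\]
Write the pullback of $\eta$ under the evaluation $[0,1]\times LN\to N$ as $\eta(t)+dt\wedge\dot\eta(t)$, where $\eta(t)$ and $\dot\eta(t)$ are forms on $LN$. The form $\dot\eta(t)$ has degree $|\eta|$. Moving the $dt_j$ to the left gives
\begin{equation}\label{I}
I(\eta_{[0,k]})=(-1)^k\,\eta_0(0)\wedge\int_{\Delta^k}\dot\eta_1(t_1)\wedge\cdots\wedge\dot\eta_k(t_k)\;dt_1\cdots dt_k.
\end{equation}

\begin{thm}[Chen; see \cite{Chen77,Chen78,GJP}]\label{chen}
For every manifold $N$, the map $I\colon(C(\Omega(N)),b_N)\to(\Omega(LN),d)$ is a cochain map. It is a quasi-isomorphism if $N$ is simply connected and of finite type.
\end{thm}

\subsection{The Mayer--Vietoris principle}
Let $K$ be $S^1$ or $\D$, let $E$ be an affine subspace of $C^\infty(K,\R^n)$, and let $B\subset E$ be open. Unless we say otherwise, the topology on a space of maps is that of the supremum norm.

\begin{lem}\label{MV}
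Let $\{U_i\}$ be an open cover of $B$ and let $\pi\colon Y\to B$ be differentiable. Put $Y_{i_0\dots i_p}=\pi^{-1}(U_{i_0}\cap\cdots\cap U_{i_p})$. For each $q$, the \v Cech sequence
\[
0\to\Omega^q(Y)\xrightarrow{\ \delta\ }\prod_{i_0}\Omega^q(Y_{i_0})\xrightarrow{\ \delta\ }\prod_{i_0,i_1}\Omega^q(Y_{i_0i_1})\xrightarrow{\ \delta\ }\cdots
\]
is exact.
\end{lem}

\begin{proof}
We use the usual construction of partitions of unity on a Hilbert space. Let $\|x\|^2$ be the integral over $K$ of the sum of the squares of the derivatives of $x$ of order at most two. This Sobolev norm makes $E$ a separable metric space. Since $\dim K\le2$, a multiple of it bounds the supremum norm, so each $U_i$ is also $\|\cdot\|$-open. Hence $B$ is covered by countably many sets $B_\nu=\{x\in E:\|x-x_\nu\|<r_\nu\}$, $\nu\geq1$, such that $\{x\in E:\|x-x_\nu\|\le2r_\nu\}$ lies in some $U_{i(\nu)}$. Take a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$, and set
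\[
g_\nu(x)=\chi\bigl(\|x-x_\nu\|^2/r_\nu^2\bigr),\qquad \rho_\nu=g_\nu\prod_{j<\nu}(1-g_j).
\]
On $B_j$ we have $\rho_\nu=0$ for $\nu>j$, and $\rho_1+\cdots+\rho_j=1$.

For a plot $\phi\colon P\to Y$, the map $\pi\phi$ is $\|\cdot\|$-continuous, and $\|\pi\phi-x_\nu\|^2$ is smooth by differentiation under the integral sign. The functions $\rho_\nu\pi\phi$ thus form a locally finite smooth partition of unity on $P$, with supports in the open sets $\phi^{-1}(Y_{i(\nu)})$. Therefore
\[
(h\alpha)_{i_0\dots i_{p-1}}=\sum_\nu(\rho_\nu\circ\pi)\,\alpha_{i(\nu)i_0\dots i_{p-1}},
\]
with each term extended by zero, defines a form plot by plot. Since $\sum_\nu\rho_\nu=1$, we have $\delta h+h\delta=\id$.
\end{proof}

We combine this with two standard facts about first quadrant double complexes; see \cite[\S8]{BT}. If the augmented rows are exact, then the augmentation is a quasi-isomorphism to the total complex. A map that is a quasi-isomorphism on every column is a quasi-isomorphism of total complexes.

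For example, suppose that the $U_i$ are convex. Every nonempty finite intersection contracts linearly to a point, so the locally constant functions compute the cohomology of each column. Taking $Y=B$, we obtain
\begin{equation}\label{nerve}
H^\bullet(\Omega(B))\cong H^\bullet(\text{nerve of }\{U_i\};\R).
\end{equation}

\section{The product formula for the iterated integral map}\label{s_J}

\subsection{The map $J$}
Let $\Ev_{\ell,k}\colon\D^\ell\times\Delta^k\times\X\to M^\ell\times N^{k+1}$ evaluate $\Phi$ at $z_1,\dots,z_\ell$ and $\gamma$ at $0,t_1,\dots,t_k$. The definition in \cite[\S5.3]{WY} is
\begin{gather*}
J(\omega_{[\ell]}\otimes\eta_{[0,k]})=(-1)^{\epsilon}\int_{\D^\ell\times\Delta^k}\Ev_{\ell,k}^*(\omega_1\times\cdots\times\omega_\ell\times\eta_0\times\cdots\times\eta_k),\\
\epsilon=\ell+(k+1)|\omega_{[\ell]}|+\sum_{a=0}^k(k-a)|\eta_a|.
\end{gather*}
For $\omega\in\Omega(M)$, consider the forms
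\[
\tau(\omega)=(-1)^{|\omega|+1}\int_\D\ev^*\omega\in\Omega^{|\omega|}(\X),\qquad
e(\omega)=(-1)^{|\omega|}\int_{S^1}\ev^*f^*\omega\in\Omega^{|\omega|+1}(LN),
\]
where $\ev$ stands for the evaluations $\D\times\X\to M$ and $S^1\times LN\to N$.

\begin{thm}[Theorem \ref{intro_product}]\label{product}
For $c\in C(\Omega(N))$,
\begin{equation}\label{J}
J(\omega_{[\ell]}\otimes c)=\tau(\omega_1)\wedge\cdots\wedge\tau(\omega_\ell)\wedge R^*I(c).
\end{equation}
This is a well-defined cochain map $C(\Omega(M);\Omega(N))\to\Omega(\X)$.
\end{thm}

The cochain property comes from two identities, each involving a single form on $M$.

\begin{lem}\label{two}
For $\omega\in\Omega(M)$ and $c\in C(\Omega(N))$,
\[
d\tau(\omega)=-\tau(d\omega)+R^*e(\omega),\qquad e(\omega)\wedge I(c)=I(s_\omega c).
\]
\end{lem}

\begin{proof}
The first identity is \eqref{stokes} for $Q=\D$, together with $\Phi|_{\partial\D}=f\circ\gamma$. For the second, put $\zeta=f^*\omega$ and $c=\eta_{[0,k]}$. By \eqref{I},
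\[
e(\omega)\wedge I(c)=(-1)^{|\omega|+k}\int_{[0,1]\times\Delta^k}\dot\zeta(t)\wedge\eta_0(0)\wedge\dot\eta_1(t_1)\wedge\cdots\wedge\dot\eta_k(t_k)\;dt\,dt_1\cdots dt_k.
\]
Cut the domain into the simplices $t_i\le t\le t_{i+1}$ for $0\le i\le k$, where $t_0=0$ and $t_{k+1}=1$. On the $i$-th simplex, move $\dot\zeta(t)$ past the next $i+1$ factors. This adds $(|\omega|+1)(|\eta_{[0,i]}|+1)$ to the exponent, which becomes $k+1+(|\omega|+1)|\eta_{[0,i]}|$ modulo $2$. By \eqref{I}, the result is the $i$-th term of $I(s_\omega c)$.
\end{proof}

\subsection{Proof of Theorem \ref{product}}
Split the integral defining $J$ by \eqref{fubini}. Separating $\Delta^k$ costs the sign $(-1)^{k|\omega_{[\ell]}|}$, and separating the disks costs nothing. What remains of $\epsilon$ is $\sum_r(|\omega_r|+1)+\sum_a(k-a)|\eta_a|$, which accounts for the signs in $\tau$ and $I$. This proves \eqref{J}. Since $\tau(1)=0$ and $\tau(\omega)$ has degree $|\omega|$, the formula is well defined on $S(V)\otimes C(\Omega(N))$.

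Now differentiate \eqref{J} by the Leibniz rule, using Lemma~\ref{two}. The terms $-\tau(d\omega_r)$ give the image under $J$ of the first term of \eqref{b}. The term $dI(c)=I(b_Nc)$ gives the second. In the term containing $R^*e(\omega_r)$, move that factor next to $R^*I(c)$ and use $e(\omega_r)\wedge I(c)=I(s_{\omega_r}c)$. The exponent of the resulting sign is
\[
|\omega_{[r-1]}|+(|\omega_r|+1)|\omega_{[r+1,\ell]}|=|\omega_{[\ell]\setminus\{r\}}|+|\omega_r||\omega_{[r+1,\ell]}|,
\]
as in the third term of \eqref{b}. Hence $dJ=Jb$.\qed

\section{The quasi-isomorphism theorem}\label{s_qi}

Throughout this section, $M$ is either contractible, or 2-connected and rationally equivalent to $S^m$ with $m\geq 3$ odd.

\begin{thm}[Theorem \ref{intro_qi}]\label{qi}
If $N$ is simply connected and of finite type, then $J$ is a quasi-isomorphism.
\end{thm}

We choose the subspace $W$ of Lemma~\ref{small} as follows.
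\begin{itemize}
\item In the sphere case, fix a closed $m$-form $\omega$ that is not exact, and let $W=\R\omega$. Since $|\omega|=m-2$ is odd, $S(W)=\R\oplus\R\omega$. Put $u=\tau(\omega)=\int_\D\ev^*\omega$ and $e=e(\omega)$. Then $de=0$ by \eqref{stokes}, and $du=R^*e$ by Lemma~\ref{two}.
\item In the contractible case, let $W=0$. Every term below that contains $\omega$, $u$ or $e$ is then to be omitted.
\end{itemize}
For a subset $U\subset LN$, define a complex $G(U)=S(W)\otimes\Omega(U)$ and a cochain map $\Psi_U\colon G(U)\to\Omega(R^{-1}U)$ by
\[
d(\alpha+\omega\otimes\beta)=d\alpha+e\wedge\beta-\omega\otimes d\beta,\qquad
\Psi_U(\alpha+\omega\otimes\beta)=R^*\alpha+u\wedge R^*\beta.
\]
The following statement is the Gysin sequence of $R$ at the level of cochains.

\begin{prop}\label{gysin}
For every manifold $N$ and smooth map $f\colon N\to M$, the map $\Psi_{LN}\colon G(LN)\to\Omega(\X)$ is a quasi-isomorphism.
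\end{prop}

It suffices to prove this when $M$ and $N$ are open subsets of Euclidean spaces. Indeed, embed them in Euclidean spaces and take tubular neighborhoods $M',N'$ with retractions $r_M,r_N$. Put $f'=f\circ r_N\colon N'\to M\subset M'$ and $\omega'=r_M^*\omega$. The manifold $M'$ is homotopy equivalent to $M$, so it satisfies our hypothesis. Both the inclusions and the retractions commute with $f,f'$ and pull the chosen forms back to each other. They therefore exhibit $\Psi_{LN}$ as a retract of $\Psi_{LN'}$, and a retract of a quasi-isomorphism is a quasi-isomorphism.

In the next two subsections we accordingly assume that $M\subset\R^n$ and $N\subset\R^{n'}$ are open. Then $LN$ is open in $C^\infty(S^1,\R^{n'})$, and Lemma~\ref{MV} applies to it.

\subsection{The fiber over a constant loop}
For a single loop $\gamma$, the complex $G(\{\gamma\})$ is $S(W)$ with zero differential. So $\Psi_{\{\gamma\}}$ is a quasi-isomorphism exactly when $1$ and $u$ represent a basis of $H^\bullet(\Omega(R^{-1}\gamma))$.

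\begin{lem}\label{fiber}
If $\gamma$ is constant, then $\Psi_{\{\gamma\}}$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $p_M$ be the value of $f\circ\gamma$. The fiber $F=R^{-1}\gamma$ consists of the smooth maps $(\D,\partial\D)\to(M,p_M)$. It is a dense subset of the space $F^0$ of continuous such maps, as one sees by cutting off near $\partial\D$ and mollifying. The space $F^0$ is the double loop space of $M$. It is open in the affine space of continuous maps $(\D,\partial\D)\to(\R^n,p_M)$, so we can cover it by open balls of that affine space contained in $F^0$.

The nerve theorem \cite[Corollary 4G.3]{Hat} says that a paracompact space is homotopy equivalent to the nerve of any open cover whose nonempty finite intersections are contractible. It applies to our balls. Their intersections with $F$ form a convex open cover of $F$, which has the same nerve by density. Thus \eqref{nerve} gives
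\[
H^\bullet(\Omega(F))\cong H^\bullet(F^0;\R).
\]
If $M$ is contractible, then so is $F^0$, and we are done.

In the sphere case, $F^0$ is path-connected because $\pi_2(M)=0$. By Serre's theorem on odd spheres \cite{Serre}, $\pi_j(F^0)\otimes\Q=\pi_{j+2}(M)\otimes\Q$ is $\Q$ for $j=m-2$ and zero otherwise. The Milnor--Moore theorem (\cite[Appendix]{MM}, \cite[Theorem 21.5]{FHT}) says that the rational homology of a path-connected loop space is the universal enveloping algebra of its rational homotopy Lie algebra. Here this is an exterior algebra on one generator of degree $m-2$. So $H^j(\Omega(F))$ is $\R$ for $j=0,m-2$ and zero otherwise.

It remains to show that $u|_F$ is not exact. Since $M$ is simply connected and its reduced rational homology vanishes below degree $m$, the rational Hurewicz theorem \cite{Serre} gives $\pi_m(M)\otimes\Q\cong H_m(M;\Q)$. Hence there is a smooth based map $g\colon S^m\to(M,p_M)$ with $\int_{S^m} g^*\omega\ne0$. Precompose $g$ with a smooth map $\D\times S^{m-2}\to S^m$ of degree one that sends everything outside a small interior ball to the base point. The composite is a differentiable map $\phi\colon S^{m-2}\to F$, and
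\[
\int_{S^{m-2}}\phi^*u=\int_{S^m}g^*\omega\ne0.\qedhere
\]
\end{proof}

\subsection{From the fiber to the total space}
We say that $R$ is \emph{trivial over} $U$ if there is an isomorphism of differentiable spaces $U\times Z\cong R^{-1}U$ over $U$, for some $Z$.

\begin{lem}\label{trivial}
Every $\gamma_0\in LN$ has a convex open neighborhood over which $R$ is trivial.
\end{lem}

\begin{proof}
Choose a smooth function $\kappa$ on $\R^n$, with compact support in $M$, that equals $1$ on the image of $f\gamma_0$. Choose $\varepsilon>0$ with $\varepsilon\sup|d\kappa|<1$. For $v\in\R^n$ of length less than $\varepsilon$, put
\[
\theta_v(x)=x+\kappa(x)v.
\]
By the contraction principle and the inverse function theorem, $\theta_v$ is a diffeomorphism of $\R^n$, and $\theta_v^{-1}(x)$ is smooth in $(v,x)$. Since $\theta_v$ fixes the complement of $M$, it maps $M$ onto $M$.

Let $U\subset LN$ be an open ball about $\gamma_0$ so small that $f\gamma$ is within $\varepsilon$ of $f\gamma_0$ for all $\gamma\in U$. Fix a smooth $\chi\colon[0,1]\to[0,1]$ that vanishes near $0$ and has $\chi(1)=1$, and set
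\[
v_\gamma(re^{2\pi it})=\chi(r)\bigl(f\gamma(t)-f\gamma_0(t)\bigr).
\]
For $z=e^{2\pi it}$, the map $\theta_{v_\gamma(z)}$ sends $f\gamma_0(t)$ to $f\gamma(t)$. Therefore
\[
U\times R^{-1}\gamma_0\to R^{-1}U,\qquad(\gamma,\Phi)\mapsto\bigl(z\mapsto\theta_{v_\gamma(z)}(\Phi(z)),\ \gamma\bigr)
\]
is a bijection over $U$, with inverse given by $\theta_{v_\gamma(z)}^{-1}$. Both maps take plots to plots.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gysin}]
Let $U$ be a convex open set over which $R$ is trivial, and let $\gamma\in U$. Contracting $U$ linearly to $\gamma$ shows that the inclusions $\{\gamma\}\subset U$ and $R^{-1}\gamma\subset R^{-1}U$ are differentiable homotopy equivalences. So the restriction $\Omega(R^{-1}U)\to\Omega(R^{-1}\gamma)$ is a quasi-isomorphism, and by the five lemma so is $G(U)\to G(\{\gamma\})$. Restriction commutes with $\Psi$, and hence
\begin{equation}\label{local}
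\Psi_U\text{ is a quasi-isomorphism}\iff\Psi_{\{\gamma\}}\text{ is a quasi-isomorphism}.
\end{equation}

We claim that $\Psi_{\{\gamma\}}$ is a quasi-isomorphism for every $\gamma$. The fiber $R^{-1}\gamma$ and the form $u$ on it depend only on the loop $f\gamma$, so for this claim we may take $N=M$ and $f=\id$. The property is locally constant in $\gamma$ by Lemma~\ref{trivial} and \eqref{local}, and it holds for constant loops by Lemma~\ref{fiber}. Every loop in $M$ is smoothly homotopic to a constant loop, so the claim follows.

Now cover $LN$ by the neighborhoods of Lemma~\ref{trivial}. Each nonempty finite intersection $U$ is convex and open, and $R$ is trivial over it. So $\Psi_U$ is a quasi-isomorphism, by the claim and \eqref{local}. Thus $\Psi$ induces a map of first quadrant \v Cech double complexes
\[
\prod_{i_0,\dots,i_p}G(U_{i_0}\cap\cdots\cap U_{i_p})\longrightarrow\prod_{i_0,\dots,i_p}\Omega\bigl(R^{-1}(U_{i_0}\cap\cdots\cap U_{i_p})\bigr)
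\]
that is a quasi-isomorphism for each $p$, and hence on total complexes. Apply Lemma~\ref{MV} with $\pi=\id_{LN}$ to each summand of $G$, and with $\pi=R$ to the right side. It shows that the augmentations from $G(LN)$ and $\Omega(\X)$ to these total complexes are quasi-isomorphisms. They commute with $\Psi$, which proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{qi}}
By \eqref{b}, we have $b(\omega\otimes c)=s_\omega c-\omega\otimes b_Nc$. So Lemma~\ref{two} shows that $\id\otimes I$ is a cochain map in the square
\[
\xymatrix{
S(W)\otimes C(\Omega(N))\ \ar@{^{(}->}[r]\ar[d]_{\id\otimes I}& C(\Omega(M);\Omega(N))\ar[d]^{J}\\
G(LN)\ar[r]^{\Psi_{LN}}&\Omega(\X),
}
\]
and the square commutes by \eqref{J}. The horizontal maps are quasi-isomorphisms by Lemma~\ref{small} and Proposition~\ref{gysin}. The left map restricts to $I$ on the subcomplex of terms without $\omega$, and in the sphere case it induces a shift of $I$ on the quotient. It is therefore a quasi-isomorphism by Theorem~\ref{chen} and the five lemma. Hence so is $J$.\qed

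\end{document}
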